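\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,float,palatino}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\def\bib{\vskip6pt\par\noindent\hangindent=1 true cm\hangafter=1}
\def\tr{\operatorname{tr}}
\def\KL{\operatorname{KL}}
\def\N{\mathrm{N}}
\def\q{\mathfrak{q}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\def\fc{\mathfrak{c}}
\def\fr{\mathfrak{r}}
\def\hV{\widehat V}
\def\hA{\widehat A}
\begin{document}

\centerline{\Large\bf Loss and Recovery of Sparsity in Mean Field}
\vskip2mm
\centerline{\Large\bf Variational Bayes with Global-Local Priors}
\vskip6mm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip6mm
\centerline{\large\bf Abstract}
\vskip2mm

Regression and mixed models with global-local shrinkage priors are often fitted by mean field variational Bayes, with the global scale learned from the data. We prove that this method does not adapt to sparsity. Consider $n$ observations, $p$ candidate fixed effects and $s$ strong signals. For every design and a broad class of priors, every fixed point of the algorithm has posterior risk at least of order $s^{2/3}m^{1/3}$. Here $m$ is the effective rank of the design, typically of order $\min(n,p)$, whereas the minimax rate is $s\log(ep/s)$. For the Laplace, Horseshoe and Normal-Exponential-Gamma priors and moderately correlated designs, the mean at every fixed point has squared error at least of order $p$, the order of least squares. For standard designs with $p\ge n$, the Horseshoe variational optimum is inconsistent even for prediction. We then change one scalar update. For every design, the corrected Horseshoe approximation has risk at most of order $s\log(ep/s)$, up to logarithmic terms in the signal sizes and dimensions, without knowledge of $s$. Variance components may be estimated within a compact set, and the guarantee extends to all iterates started from a good sparse estimate.

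\vskip2mm
\noindent\textit{Keywords:} coordinate ascent, fixed effects selection, Horseshoe prior, linear mixed models, minimax rate, posterior contraction.

\section{Introduction}

A global-local prior gives each regression coefficient its own scale and ties these scales to a common one, which is meant to learn how sparse the signal is. The Horseshoe (Carvalho \emph{et al.}, 2010) is the best known example. Such priors are Gaussian scale mixtures, so mean field variational Bayes (MFVB) has simple updates (Armagan \emph{et al.}, 2011; Neville \emph{et al.}, 2014). Degani \emph{et al.} (2022) combined these updates with the streamlined computations of Nolan \emph{et al.} (2020) and the signal adaptive variable selector (SAVS) of Ray \& Bhattacharya (2018). This gave a tuning-free method for fixed effects selection in large mixed models, which they assessed numerically. The question left open is whether the approximation keeps the benefit of sparsity for which the prior was chosen.

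For exact posteriors that benefit is well documented. In the normal means model, the Horseshoe posterior with a truncated half-Cauchy hyperprior contracts at the near-minimax rate (van der Pas \emph{et al.}, 2017). Song \& Liang (2023) treat regression with a small fixed global scale.

The variational guarantees that we know of concern other approximations. Ray \& Szab\'o (2022) and Huang \emph{et al.} (2026) use spike-and-slab families. Bai \emph{et al.} (2020) use a Student $t$ family that contains the prior, with a fixed scale and known error variance. General theorems (e.g. Alquier \& Ridgway, 2020; Zhang \& Gao, 2020) need a member of the family that is close to the prior in Kullback-Leibler divergence. For MFVB with a global-local prior this divergence is always at least a constant times $p$, so these theorems give no sparse rate.

There have also been warning signs. Neville \emph{et al.} (2014) showed that factorizing the auxiliary variables of the Horseshoe can damage accuracy, and proposed algorithms that avoid this factorization. Qiu (2023) proved that fully factorized approximations are inaccurate when $p$ is proportional to $n$. Castillo \& Mismer (2018) found that empirical Bayes calibration can leave a spike-and-slab posterior with too much spread. The failure established here has a different source. It occurs with an unrestricted Gaussian factor for the coefficients, with orthogonal designs, and with the refined Horseshoe algorithm of Neville \emph{et al.} (2014).

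\subsection{Contribution and Article Organization}

We give three lower bounds. Result \ref{res:all} covers every design and every fixed point, and shows a polynomial loss of rate. Result \ref{res:mean} shows, for moderately correlated designs, that the mean gains only a constant factor over least squares, whatever the initialization. Result \ref{res:opt} shows that the global optimum fails too, also for $p\gg n$. Results \ref{res:fix} and \ref{res:savs} show that a change to the global update restores sparse rates and gives consistent selection, at the same cost per iteration.

Section \ref{sec:model} describes the model and Section \ref{sec:vb} the approximation. Section \ref{sec:fail} contains the lower bounds and Section \ref{sec:fix} the corrected algorithm. All proofs are in the supplementary material that follows the references.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $|b|_0$ for the number of nonzero entries of $b$. The vector $b_T$ is $b$ with its entries outside $T$ set to zero. The Gaussian density is $\N(y;\mu,V)$, and $0\log(ep/0)=0$. A fixed constant $\kappa\ge1$ appears in all assumptions. Positive constants $c$ and $C$ may change between lines. They depend only on $\kappa$, on the local prior and on the confidence level $\epsilon$, where there is one.

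\section{Linear Mixed Models}\label{sec:model}

The Bayesian model is
\begin{equation*}
y\mid\beta,u,\sigma^2\sim\N(X\beta+Zu,\sigma^2I_n),\qquad u\mid G\sim\N(0,G),\qquad
\beta_j\mid\zeta_j,\tau\sim\N(0,\tau^2/\zeta_j),\quad 1\le j\le p.
\end{equation*}
The $\zeta_j$ are independent and identically distributed, and $\tau$, $\sigma^2$ and $G$ have hyperpriors. The matrix $G$ is linear in a bounded number of parameters, as it is for nested and crossed random effects. Ordinary regression and known variance components are special cases. Fixed effects with a flat prior are removed by passing to error contrasts.

The data follow $\N(X\beta_0,V_0)$, where $V_0=\sigma_0^2I+ZG_0Z^T$. The vector $\beta_0$ has support $S_0$ and $s=|S_0|$. We change units in two ways.
\begin{itemize}
\item If the original columns have squared norm $n$, we divide $X$ by $\sqrt n$ and multiply $\beta$ and $\tau$ by $\sqrt n$. Standard errors are then of order one.
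\item For the analysis only, we multiply $y$ and $X$ by $V_0^{-1/2}$ and transform covariance matrices accordingly.
\end{itemize}
From now on, therefore,
$$y=X\beta_0+\xi,\qquad \xi\sim\N(0,I_n).$$
The possible marginal covariances of $y$ given $\beta$ lie in a linear space $\cV$ of symmetric matrices that contains $I$. We assume $d=\dim\cV\le\kappa$ and put
$$\cV_\kappa=\{V\in\cV:\kappa^{-1}I\preceq V\preceq\kappa I\}.$$
An estimate outside $\cV_\kappa$ misstates some variance by more than a factor $\kappa$.

Let $x_j$ be the columns of $X$. Set
$$A=X^TX,\qquad K=XX^T,\qquad m=\tr(A)/\|A\|.$$
The effective rank $m$ lies between $1$ and $\min(n,p)$. It is of order $p$ for well-conditioned designs. It is of order $\min(n,p)$ for independent Gaussian covariates when $V_0$ has bounded condition number.

\section{Variational Bayesian Inference}\label{sec:vb}

\subsection{Fixed Points}

The approximation $\q$ has one factor for $(\beta,u)$. It has separate factors for each $\zeta_j$, for $\tau$, for $\sigma^2$ and for $G$, and for their auxiliary variables. The \emph{state} of $\q$ is $(\gamma,t,\hV)$, where
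$$t=1/E_\q(\tau^{-2}),\qquad r_j=1/E_\q(\zeta_j),\qquad\gamma_j=tr_j,$$
and $\hV\in\cV$ is the covariance built from $1/E_\q(\sigma^{-2})$ and $E_\q(G^{-1})^{-1}$. With $\Gamma=\operatorname{diag}(\gamma)$, the optimal factor for $(\beta,u)$ has $\beta\sim\N(\mu,\Sigma)$, where
\begin{equation}\label{eq:gauss}
\Sigma=(X^T\hV^{-1}X+\Gamma^{-1})^{-1},\qquad\mu=\Sigma X^T\hV^{-1}y,\qquad v_j=E_\q(\beta_j^2)=\mu_j^2+\Sigma_{jj}.
\end{equation}
Naive and streamlined implementations compute these same quantities.

When the local updates are stationary, they reduce to
\begin{equation}\label{eq:local}
v_j/\gamma_j-1=\omega(r_j),\qquad1\le j\le p,
\end{equation}
where $\omega$ depends only on the local prior and its representation. Rescaling all $r_j$ by a constant, and $t$ by its inverse, we can place the zero of $\omega$ at $1$. Section \ref{sec:id} derives the following table. Its first three rows are the algorithms of Degani \emph{et al.} (2022).
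\begin{center}
\begin{tabular}{lcc}\hline
Prior&$\omega(r)$&$a=\omega'(1)$\\\hline
Laplace&$r-1$&$1$\\
Horseshoe&$(r-1)/(r+1)$&$1/2$\\
Normal-Exponential-Gamma (NEG), shape $\lambda$&$(r-1)/\{1+r/(2\lambda)\}$&$2\lambda/(1+2\lambda)$\\
Student $t_\nu$&$\nu(1-1/r)$&$\nu$\\
Horseshoe without auxiliary variables&increasing, at most $1$&in $(0,1]$\\\hline
\end{tabular}
\end{center}
Our standing assumption on the prior is that $\omega$ is continuous and increasing on $(0,\infty)$, with $\omega(1)=0$ and $a=\omega'(1)>0$.

For the usual half-Cauchy hyperprior on $\tau$, of any scale, stationarity of the global updates implies
\begin{equation}\label{eq:global}
\sum_{j=1}^p\omega(r_j)\le\kappa,
\end{equation}
even with $\kappa=1$. We call any state that satisfies \eqref{eq:local} and \eqref{eq:global} a \emph{fixed point}. This includes every state at which the algorithm is stationary, stable or not. We do not use the equations for the variance components.

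We measure the quality of a state by its posterior risk
\begin{equation*}
R=E_\q\|X(\beta-\beta_0)\|^2+\|\hV-I\|_F^2=\|X(\mu-\beta_0)\|^2+\tr(X\Sigma X^T)+\|\hV-I\|_F^2 .
\end{equation*}
On $\cV_\kappa$ this is equivalent to the expected Kullback-Leibler loss. With known variance components and bounded sparse eigenvalues, the minimax squared prediction error is of order $s\log(ep/s)$ (Raskutti \emph{et al.}, 2011).

\subsection{The Profiled Lower Bound}

Up to an additive constant, the largest evidence lower bound among approximations with a given state is
\begin{equation}\label{eq:L}
\cL(\gamma,t,V)=\log\N(y;0,V+X\Gamma X^T)-\sum_{j=1}^p\psi(\gamma_j/t)-h(t,V),\qquad
\psi(r)=\frac12\int_1^r\frac{\omega(x)}x\,dx .
\end{equation}
Here $\psi\ge0$, and $h\ge0$ comes from the hyperpriors. For the Horseshoe, $\psi(r)=\log\cosh(\frac12\log r)$. The link between MFVB and penalized marginal likelihood is known from Palmer \emph{et al.} (2006). The constant that we dropped is proportional to $p$. Removing it is what allows an analysis at the sparse scale.

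\section{Loss of Sparsity}\label{sec:fail}

\subsection{Every Design and Every Fixed Point}

Let $\Delta_k$ be the smallest distance from $X\beta_0$ to the span of fewer than $k$ columns of $X$.

\begin{result}\label{res:all}
For every $\epsilon>0$ there are $c,k_0>0$ such that the following holds for all $X\ne0$ and all $\beta_0$. With probability at least $1-\epsilon$, every fixed point with $\hV\in\cV_\kappa$ satisfies
$$R\ \ge\ c\min\{\Delta_k^2,\ m,\ k^{2/3}m^{1/3}\}\qquad\text{for every integer }k\ge k_0 .$$
\end{result}

Suppose that $k_0\le s\le m$, that the nonzero coefficients do not vanish in the original units, and that the sparse eigenvalues of order $2s$ are bounded below. Then $\Delta_s^2\ge cn$, and so
$$R\ge c\,s^{2/3}m^{1/3}.$$
This exceeds the minimax rate by a factor of order $(m/s)^{1/3}/\log(ep/s)$. The loss is not caused by a small amount of remote mass. Since $\beta$ is Gaussian under $\q$, the Paley-Zygmund inequality shows that $\|X(\beta-\beta_0)\|^2$ exceeds half its mean with $\q$-probability at least $1/12$.

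\subsection{The Posterior Mean}

Result \ref{res:all} leaves open the possibility that only the spread is wrong. The next result rules this out for the priors in common use.

\begin{result}\label{res:mean}
Suppose that $\|A\|\le\kappa$ and
\begin{equation}\label{eq:corr}
\|A\|_F^2\le\frac2a\sum_{j=1}^pA_{jj}^2-\frac p\kappa .
\end{equation}
For every $\epsilon>0$ there are $c,s_0>0$ such that the following holds whenever $s_0\le s\le cp$ and $\min_{j\in S_0}\beta_{0j}^2\ge p/s$. With probability at least $1-\epsilon$, every fixed point with $\|\hV-I\|\le\kappa/\sqrt p$ satisfies
$$\|\mu-\beta_0\|^2\ge cp .$$
\end{result}

For the Horseshoe and $A_{jj}=1$, condition \eqref{eq:corr} asks that $p^{-1}\sum_{j\ne k}A_{jk}^2$ stay below $3$. This covers orthogonal designs and autoregressive correlation up to $0.77$. It also covers regression on independent Gaussian covariates with $\lim p/n<3$. The number $3$ becomes $1$ for the Laplace prior and $1+1/\lambda$ for the NEG prior.

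The condition on $\hV$ is void for known variance components. It can also be dropped when there are many groups. Let $N$ be the minimum of $\|F\|_F^2/\|F\|^2$ over nonzero $F\in\cV$; in a regular two-level design, $N$ is of the order of the number of groups. If $N\ge p^2$, then either $\|\hV-I\|_F^2\ge p$ or $\|\hV-I\|\le p^{-1/2}$. If also $A\succeq\kappa^{-1}I$, it follows that $R\ge cp$ at \emph{all} fixed points.

\subsection{The Global Optimum}

We now allow strong correlation and $p\gg n$. For $\Lambda\ge1$ and $\bar s=\max(|b|_0,1)$, define the complexity
$$\fc_\Lambda(b)=\bar s\log(e\Lambda p/\bar s)+\sum_{j=1}^p\log(1+b_j^2).$$
We use two conditions.
\begin{itemize}
\item[(D)] $\kappa^{-1}\le\|x_j\|^2\le\kappa$ for all $j$, and $\min(n,p)\le\kappa m$. There is a set $J$ of at least $p/\kappa$ indices such that
$\|\sum_jw_jx_j/\|x_j\|\,\|^2\le1.1\|w\|^2$
whenever $w$ is supported on at most $m/\{\kappa\log(ep/m)\}$ elements of $J$.
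\item[(H)] $h(t,I)\le\kappa\log(np)$ for $1/p\le t\le1/2$.
\end{itemize}
For suitable $\kappa$, condition (D) holds whenever $\|A\|$ is bounded and the column norms are bounded below. Indeed, a $p\times p$ matrix with zero diagonal and bounded norm has a principal submatrix of order at least $cp$ and norm at most $0.1$ (Bourgain \& Tzafriri, 1987). Condition (D) also holds with high probability for independent Gaussian covariates when $\log p=o(n)$ and $V_0$ has bounded condition number. This is the usual restricted isometry bound (e.g. Vershynin, 2018). Condition (H) holds for the usual hyperpriors; see Section \ref{sec:id}.

\begin{result}\label{res:opt}
Suppose that $\omega\le1$, as for both Horseshoe algorithms and for the NEG prior with $\lambda\le1/2$. Assume (D), (H) and $\fc_1(\beta_0)+\log(np)=o(m)$ as $n\to\infty$. There is $c>0$ such that, with probability tending to one, every state with $\hV\in\cV_\kappa$ and
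$$\cL(\gamma,t,\hV)\ge\sup_{\gamma',t'}\cL(\gamma',t',I)-cm$$
satisfies $\|X(\mu-\beta_0)\|^2\ge c\min(n,p)$.
\end{result}

Thus the variational optimum either misstates the covariance or predicts as poorly, up to a constant, as least squares. For $p\ge n$ its prediction error per observation does not tend to zero, even when $\beta_0=0$.

The approximation alone can cause this. Take $X=I_p$, known variance, and the Horseshoe with a half-Cauchy hyperprior truncated to $[1/p,1]$. For $s=o(p)$ and $s\ge C\log p$, the exact posterior contracts at the squared rate $s\log p$ (van der Pas \emph{et al.}, 2017, Theorem 3.7). Result \ref{res:opt} applies to the same Bayesian model. For $s=\lfloor\sqrt p\rfloor$ and polynomially bounded signals, the exact posterior has squared radius at most of order $\sqrt p\log p$, while its optimal MFVB approximation has squared error at least of order $p$.

Informally, the mechanism is as follows. Releasing one coefficient from shrinkage costs about $\frac12\log(1/t)$ in \eqref{eq:L}. The likelihood resists an increase in $t$ only at second order. So $t$ can be raised until each of $k$ released coefficients costs about $\frac12\log(p/k)$, while the $k$ best noise variables each offer about $\log(p/k)$. The penalty then lies below the minimal penalty of Birg\'e \& Massart (2007).

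These results are compatible with the experiments of Degani \emph{et al.} (2022). In our units SAVS thresholds $|\mu_j|$ at $n^{1/6}$, which hides errors of the size of a standard error. Those authors also report accuracy below $50\%$ for $\tau^2$.

\section{Recovery of Sparsity}\label{sec:fix}

We keep the Horseshoe and all of its local updates. We replace the variational factor for $\tau$ by a point estimate with penalty $\Lambda p\,t^{1/4}$, that is, a penalty linear in $\sqrt\tau$. The objective becomes
\begin{equation*}
\cL^*(\gamma,t,V)=\log\N(y;0,V+X\Gamma X^T)-\sum_{j=1}^p\log\cosh\{\tfrac12\log(\gamma_j/t)\}-\Lambda p\,t^{1/4}-h(V),
\end{equation*}
where $h\ge0$ now comes from the variance components only. With $b\in\mathbb R^p$ and $\bar s=\max(|b|_0,1)$ we associate
$$t(b)=\{\bar s/(\Lambda p)\}^4,\qquad\gamma_j(b)=t(b)+b_j^2 .$$

\begin{algorithm}[H]
\small
Inputs: the data, a pilot estimate $b$, a compact set $\Theta$ of variance components, and $\Lambda$ (default $\log p$).

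Initialize: $t\leftarrow t(b)$ and $r_j\leftarrow\gamma_j(b)/t$. Choose the variance components in $\Theta$, and their factors, to maximize $\cL^*$.

Cycle:
\begin{itemize}
\item[] Compute $\mu$, $\Sigma$ and the $v_j$ of \eqref{eq:gauss} with the streamlined routines.
\item[] Update the variance component factors, keeping the state within $\Theta$.
\item[] $r_j\leftarrow r_j/(1+r_j)+v_j/(2t)$ for $1\le j\le p$.
\item[] $t\leftarrow$ the positive root of $\ t+\frac\Lambda2t^{5/4}=p^{-1}\sum_jv_j/r_j$;\qquad $\gamma_j\leftarrow tr_j$.
\end{itemize}
\caption{\it Corrected MFVB for the Horseshoe. Each step is an ascent step for the penalized lower bound. The new term is $\frac\Lambda2t^{5/4}$.}\label{alg}
\end{algorithm}

Let $\widehat S=\{j:\gamma_j>t^{1/4}\}$ be the set of coefficients released from shrinkage.

\begin{result}\label{res:fix}
Suppose that $\max_j\|x_j\|^2\le\kappa$, $h(I)\le\kappa\log n$ and $\Lambda\ge\Lambda_0$, where $\Lambda_0$ depends only on $\kappa$. The following holds with probability tending to one as $n\to\infty$, uniformly in $p$, $X$ and $\beta_0$. For every $b\in\mathbb R^p$, every state with $\hV\in\cV_\kappa$ and $\cL^*(\gamma,t,\hV)\ge\cL^*(\gamma(b),t(b),I)$ satisfies
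$$R+|\widehat S|\log(ep/|\widehat S|)\le C\fr,\qquad\fr=\|X(b-\beta_0)\|^2+\fc_\Lambda(b)+\fc_\Lambda(\beta_0)+\log n .$$
\end{result}

Suppose that $\Theta$ contains the true variance components and corresponds to a subset of $\cV_\kappa$. Taking $b=\beta_0$ and $s\ge1$ shows that any maximizer of $\cL^*$ over $\Theta$ has
$$R\le C\Big\{s\log(e\Lambda p/s)+\sum_j\log(1+\beta_{0j}^2)+\log n\Big\},$$
with no assumption on the correlations of the design. The default $\Lambda=\log p$ exceeds $\Lambda_0$ for large $p$. The bound is then of the minimax order $s\log(ep/s)$ if $s\le p/\log p$, $\|\beta_0\|^2/s\le(p/s)^\kappa$ and $\log n\le\kappa s\log(ep/s)$.

The result holds for all $b$ at once, so it applies to every iterate of Algorithm \ref{alg} with a data-dependent pilot. For example, under sparse eigenvalue conditions the lasso has $O(s)$ nonzero entries and squared error $O(s\log p)$ (Belloni \& Chernozhukov, 2013). If $n$ and $\|\beta_0\|$ are at most polynomial in $p$, all iterates then have $R=O(s\log p)$. By Results \ref{res:all} and \ref{res:mean}, no pilot gives such a guarantee for the limit of the uncorrected algorithm. Huang \emph{et al.} (2026) also certify a computed approximation through its lower bound, for a spike-and-slab prior with known variance.

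\begin{result}\label{res:savs}
On the event of Result \ref{res:fix}, suppose also that $\fr^2\le p$, and that $\|Xw\|^2\ge\|w\|^2/\kappa$ whenever $|w|_0\log(ep/|w|_0)\le C_1\fr$, for a sufficiently large constant $C_1$. Then the same states satisfy $\|\mu-\beta_0\|^2\le C\fr$. If moreover $\fr=o(n^{1/3})$ and $\min_{j\in S_0}|\beta_{0j}|\ge2n^{1/6}$, then SAVS selects exactly $S_0$ for large $n$.
\end{result}

In the original units, the last condition asks for signals of size at least $2n^{-1/3}$.

\section{Conclusions}

Standard MFVB does not inherit the adaptivity of global-local priors. The defect lies in the stationarity equation for the global scale. Better initialization, more iterations and a smaller half-Cauchy scale do not remove it. A stronger penalty on that scale does, and it leaves the streamlined computations intact.

Our lower bounds do not concern algorithms that fix $\tau$, or families in which $\beta_j$ remains dependent on $\zeta_j$. We do not claim that the exponents in Result \ref{res:all} are sharp. The corrected approximation is shown to have small frequentist risk, but not to be close to the exact posterior, and its algorithmic guarantee depends on a pilot. The coverage of its credible intervals, and selection at the optimal signal strength, remain open.

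\section*{References}

\bib Alquier, P. \& Ridgway, J. (2020). Concentration of tempered posteriors and of their variational approximations. \emph{The Annals of Statistics}, {\bf48}, 1475--1497.
\bib Armagan, A., Dunson, D. B. \& Clyde, M. (2011). Generalized beta mixtures of Gaussians. \emph{Advances in Neural Information Processing Systems}, {\bf24}.
\bib Bai, J., Song, Q. \& Cheng, G. (2020). Nearly optimal variational inference for high dimensional regression with shrinkage priors. arXiv:2010.12887.
\bib Barron, A. R. \& Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Transactions on Information Theory}, {\bf37}, 1034--1054.
\bib Belloni, A. \& Chernozhukov, V. (2013). Least squares after model selection in high-dimensional sparse models. \emph{Bernoulli}, {\bf19}, 521--547.
\bib Birg\'e, L. \& Massart, P. (2007). Minimal penalties for Gaussian model selection. \emph{Probability Theory and Related Fields}, {\bf138}, 33--73.
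\bib Bourgain, J. \& Tzafriri, L. (1987). Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. \emph{Israel Journal of Mathematics}, {\bf57}, 137--224.
\bib Carvalho, C. M., Polson, N. G. \& Scott, J. G. (2010). The horseshoe estimator for sparse signals. \emph{Biometrika}, {\bf97}, 465--480.
\bib Castillo, I. \& Mismer, R. (2018). Empirical Bayes analysis of spike and slab posterior distributions. \emph{Electronic Journal of Statistics}, {\bf12}, 3953--4001.
\bib Degani, E., Maestrini, L., Toczyd\l owska, D. \& Wand, M. P. (2022). Sparse linear mixed model selection via streamlined variational Bayes. \emph{Electronic Journal of Statistics}, {\bf16}, 5182--5225.
\bib Huang, Q., Zhang, H. \& Zhang, H. (2026). A structured variational Bayes method for sparse linear regression: theory and computation. arXiv:2612.04907.
\bib Neville, S. E., Ormerod, J. T. \& Wand, M. P. (2014). Mean field variational Bayes for continuous sparse signal shrinkage: pitfalls and remedies. \emph{Electronic Journal of Statistics}, {\bf8}, 1113--1151.
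\bib Nolan, T. H., Menictas, M. \& Wand, M. P. (2020). Streamlined computing for variational inference with higher level random effects. \emph{Journal of Machine Learning Research}, {\bf21}, 1--62.
\bib Palmer, J., Wipf, D., Kreutz-Delgado, K. \& Rao, B. (2006). Variational EM algorithms for non-Gaussian latent variable models. \emph{Advances in Neural Information Processing Systems}, {\bf18}, 1059--1066.
\bib Qiu, J. (2023). Sub-optimality of the naive mean field approximation for proportional high-dimensional linear regression. arXiv:2310.09931.
\bib Raskutti, G., Wainwright, M. J. \& Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Transactions on Information Theory}, {\bf57}, 6976--6994.
\bib Ray, K. \& Szab\'o, B. (2022). Variational Bayes for high-dimensional linear regression with sparse priors. \emph{Journal of the American Statistical Association}, {\bf117}, 1270--1281.
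\bib Ray, P. \& Bhattacharya, A. (2018). Signal adaptive variable selector for the horseshoe prior. arXiv:1810.09004.
\bib Song, Q. \& Liang, F. (2023). Nearly optimal Bayesian shrinkage for high-dimensional regression. \emph{Science China Mathematics}, {\bf66}, 409--442.
\bib Tipping, M. E. \& Faul, A. C. (2003). Fast marginal likelihood maximisation for sparse Bayesian models. \emph{Proceedings of the Ninth International Workshop on Artificial Intelligence and Statistics}.
\bib van der Pas, S., Szab\'o, B. \& van der Vaart, A. (2017). Adaptive posterior contraction rates for the horseshoe. \emph{Electronic Journal of Statistics}, {\bf11}, 3196--3225.
\bib Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge, U.K.: Cambridge University Press.
\bib Zhang, F. \& Gao, C. (2020). Convergence rates of variational posterior distributions. \emph{The Annals of Statistics}, {\bf48}, 2180--2207.

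\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\centerline{\Large\bf Supplementary Material}
\vskip4mm

\noindent Throughout, $\delta=\mu-\beta_0$ when a state is under consideration. We write $\ell(\beta,V)=\log\N(y;X\beta,V)$ and $\ell_0=\ell(\beta_0,I)$.

\section{Derivations}\label{sec:id}

\subsection{The Local and Global Equations}

Drop the index $j$. Put $x^2=v/t$, and let $e$ be the mean of the local auxiliary variable. Before rescaling, the stationary local updates are
\begin{align*}
\text{Laplace:}&\quad x^2=r^2,&\text{Horseshoe:}&\quad r=e+x^2/2,\quad e=r/(1+r),\\
\text{Student }t_\nu\text{:}&\quad x^2=(\nu+1)r-\nu,&\text{NEG:}&\quad x^2=2er^2,\quad e=(\lambda+1)/\{1+r+1/(2e)\}.
\end{align*}
The last equation gives $e=(\lambda+\frac12)/(1+r)$. Computing $\omega=x^2/r-1$, and replacing $2\lambda r$ by $r$ in the NEG case, gives the first four rows of the table.

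Without auxiliary variables, $1/r=E(\zeta\mid\beta/\tau=x)$ under the prior. For the Horseshoe, $r$ increases from $0$ to $\infty$ with $x$. Moreover $\omega=U'(\log x)$, where $e^{-U}$ is the density of $\log|\beta/\tau|$. This density is the convolution of densities proportional to $e^{-U_1}$ and $e^{-U_2}$, with $U_1(w)=e^{2w}/2-w$ and $U_2(w)=\log\cosh w$. Conditioning on the sum gives
$$U'=E(U_2')<1,\qquad U''=E(U_2'')-\operatorname{Var}(U_2')\le1 .$$
The Brascamp-Lieb variance inequality gives $\operatorname{Var}(U_2')\le E\{(U_2'')^2/(U_1''+U_2'')\}<E(U_2'')$, so $U''>0$. Since $r=x^2/(1+\omega)$, we get $a=U''/(2-U'')\in(0,1]$ at the zero of $\omega$.

For a half-Cauchy hyperprior with scale $s_\tau$, the stationary global updates give
$$p+1=\frac2{1+t/s_\tau^2}+\sum_j\frac{v_j}{\gamma_j}.$$
Hence $\sum_j\omega(r_j)<1$. The rescaling above only changes $s_\tau$.

\subsection{The Profiled Lower Bound}

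For any product density $\q$,
$$E_\q\log\N(\beta_j;0,\tau^2/\zeta_j)=E_\q\log\N(\beta_j;0,\gamma_j)-\tfrac12\mathcal J(\zeta_j)-\tfrac12\mathcal J(\tau^{-2}),$$
where $\mathcal J(W)=\log E_\q W-E_\q\log W\ge0$. The terms for $y$ and $u$ decompose in the same way. After these substitutions, maximizing over the factor for $(\beta,u)$ gives $\log\N(y;0,\hV+X\Gamma X^T)$. What remains is minus a sum of Jensen gaps and Kullback-Leibler divergences.

Given the state, let $\varphi(r_j)$ be the smallest such sum for the $j$th local block, and let $h$ be the smallest such sum for all other blocks. With the other factors fixed, the bound depends on $r_j$ through $-v_j/(2tr_j)-\frac12\log r_j-\varphi(r_j)$. Comparing its stationarity equation with \eqref{eq:local} gives $\omega(r)=2r\varphi'(r)$. So $\psi=\varphi-\varphi(1)$, which proves \eqref{eq:L}. For the Horseshoe the optimal local factors are exponential, and $\varphi(1)=\log(2\pi/\exp(1))>0$.

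To check (H), concentrate the factors for $\tau$, $\sigma^2$ and $G$ on windows of relative width $1/(np)$ around the required values. The Jensen gaps are then bounded. The divergences are $O\{\log(np)\}$ for half-$t$ and inverse Wishart type hyperpriors with fixed hyperparameters, if the true variance components are fixed and nonsingular and there are $O(n)$ random effects. The same holds for the truncated half-Cauchy hyperprior. Windows of width $1/n$ give $h(I)=O(\log n)$ in Section \ref{sec:fix}.

\subsection{The Balance Identity}

Put $\Omega=\hV+X\Gamma X^T$ and $\rho=\Omega^{-1}y=\hV^{-1}(\xi-X\delta)$. As in Tipping \& Faul (2003), define
$$Q=X^T\rho,\qquad P_j=x_j^T\Omega^{-1}x_j .$$
The Woodbury identity gives $\mu_j=\gamma_jQ_j$ and $\Sigma_{jj}=\gamma_j-\gamma_j^2P_j$. In particular $0\le\gamma_jP_j\le1$. It also gives
$$D:=\sum_j\gamma_jP_j=\tr(\Omega^{-1}X\Gamma X^T)=\tr(\hV^{-1}X\Sigma X^T).$$
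Equation \eqref{eq:local} becomes
\begin{equation}\label{eq:loc2}
\omega(r_j)=\gamma_j(Q_j^2-P_j).
\end{equation}
Divide by $r_j$, sum over $j$ and use \eqref{eq:global}. Every fixed point therefore satisfies
\begin{equation}\label{eq:bal}
\Psi+t\Big(\|Q\|^2-\sum_jP_j\Big)=\sum_j\omega(r_j)\le\kappa,\qquad\Psi=\sum_j\omega(r_j)(1-1/r_j).
\end{equation}
Each term of $\Psi$ is nonnegative.

\section{Proof of Result \ref{res:all}}

Let $L=\|K\|$, so that $\tr K=mL$ and $\|K\|_F\le L\sqrt m$. Let $F_1,\dots,F_d$ be a Frobenius orthonormal basis of $\cV$. We have $\operatorname{Var}(\xi^TK\xi)=2\|K\|_F^2$, $E\|K\xi\|^2=\|K\|_F^2$ and $E\sum_i\|F_i\xi\|^2=d$. So, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:ev1}
|\xi^TK\xi-\tr K|+\|K\xi\|\le C\|K\|_F,\qquad\|F\xi\|\le C\|F\|_F\quad\text{for all }F\in\cV .
\end{equation}
Work on this event. Take a fixed point with $\hV\in\cV_\kappa$. We may assume $R\le c_0m$ for a small constant $c_0$, since otherwise there is nothing to prove. Note that $D\le\kappa R$.

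\emph{Step 1: the spread bounds $t$.} By \eqref{eq:loc2}, $\omega(r_j)\ge-\gamma_jP_j$. So at most $D/|\omega(1/2)|\le m/2$ indices have $r_j<1/2$. Let $K'$ be the sum of $x_jx_j^T$ over the other indices. Since $\|x_j\|^2\le L$, we have $\tr K'\ge mL/2$ and $\|K'\|\le L$. The function $f(x)=x/(1+x)$ is increasing and concave, and hence
$$D=\tr f(\hV^{-1/2}X\Gamma X^T\hV^{-1/2})\ge\tr f\Big(\frac{tK'}{2\kappa}\Big)\ge\frac m2f\Big(\frac{tL}{2\kappa}\Big).$$
For small $c_0$ we have $D\le m/4$, and so
\begin{equation}\label{eq:tL}
tL\le8\kappa D/m\le CR/m .
\end{equation}

\emph{Step 2: few large scales.} Let $S=\{j:r_j>2\}$. By \eqref{eq:loc2} and \eqref{eq:global},
$$\|\mu_{S^c}\|^2\le2t\sum_j\gamma_jQ_j^2\le2t(\kappa+D).$$
With \eqref{eq:tL}, this gives $\|X\mu_{S^c}\|^2\le C(R/m)(1+R)\le CR$. If $|S|<k$, then
$$\Delta_k\le\|X\beta_0-X\mu_S\|\le\|X\delta\|+\|X\mu_{S^c}\|\le C\sqrt R,$$
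and the result follows.

\emph{Step 3: many large scales.} If $|S|\ge k$, then $\Psi\ge k\omega(2)/2$. Put $F=\hV-I\in\cV$. Then $\xi-\rho=\hV^{-1}(F\xi+X\delta)$, so $\|\xi-\rho\|\le C\sqrt R$ by \eqref{eq:ev1}. Since $K\succeq0$,
$$\|Q\|^2=\rho^TK\rho\ge\xi^TK\xi-2\|K\xi\|\,\|\xi-\rho\|\ge\tr K-C\|K\|_F(1+\sqrt R).$$
Also,
$$\sum_jP_j\le\tr(K\hV^{-1})\le\tr K+\kappa\|K\|_F\sqrt R .$$
Insert these bounds in \eqref{eq:bal} and use \eqref{eq:tL}:
$$k\omega(2)/2\le\kappa+Ct\|K\|_F(1+\sqrt R)\le\kappa+C(R+R^{3/2})/\sqrt m .$$
For $k\ge k_0=4\kappa/\omega(2)$ we obtain $R+R^{3/2}\ge ck\sqrt m$. As $k\sqrt m\ge1$, this implies $R\ge c(k\sqrt m)^{2/3}$. \qed

\section{Proof of Result \ref{res:mean}}

We choose a small $\vartheta$ and a large $B$, then a small $\eta$, and finally a large $s_0$. In this proof, $o(1)$ denotes a quantity that these choices can make arbitrarily small. The constants $c$ and $C$ do not depend on them. We assume $s_0\le s\le\eta p$, so $p$ is large. Condition \eqref{eq:corr} and $A_{jj}\le\kappa$ imply $\tr A\ge cp$.

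\emph{The event.} Let $g=X^T\xi\sim\N(0,A)$. Let $\Pi_T$ project onto the span of the columns of $A$ indexed by $T$, and put $\phi(x,z)=\min\{(x^2-z)^2,B\}$. With probability at least $1-\epsilon$, the following all hold:
\begin{itemize}
\item[(a)] $\big|\|g\|^2-\tr A\big|+\big|g^TAg-\|A\|_F^2\big|\le C\sqrt p$, and $\|g_{S_0^c}\|^2\ge cp$;
\item[(b)] $\|\Pi_Tg\|^2\le C|T|\log(ep/|T|)$ for every $T$;
\item[(c)] $\sum_j\phi(g_j,A_{jj})\ge2\sum_jA_{jj}^2-o(1)p$;
\item[(d)] $\|X^T(V^{-1}-I)\xi\|\le C$ for all $V\in\cV$ with $\|V-I\|\le\kappa/\sqrt p$.
\end{itemize}
Part (a) follows from Chebyshev's inequality and $E\|g_{S_0}\|^2\le\kappa s$. Part (b) follows from a union bound, because $\|\Pi_Tg\|^2$ is stochastically at most $\kappa\chi^2_{|T|}$. In (c), the mean is at least $2\sum_jA_{jj}^2-Cp/B$. The variance is at most a $B$-dependent constant times $p$, by the Gaussian Poincar\'e inequality.

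For (d), take an Auerbach basis $F_1,\dots,F_d$ of $\cV$. That is, $\|F_i\|=1$, and the coordinates of any $F\in\cV$ are at most $\|F\|$ in absolute value. By the Neumann series, the supremum in (d) is at most
$$\sum_{l\ge1}(\kappa/\sqrt p)^l\sum_{i_1,\dots,i_l}\|X^TF_{i_1}\cdots F_{i_l}\xi\| .$$
The mean of this sum is at most $\sqrt{\tr A}\sum_{l\ge1}(d\kappa/\sqrt p)^l\le C$. Markov's inequality gives (d).

Suppose that on this event some fixed point has $\|\hV-I\|\le\kappa/\sqrt p$ and $\|\delta\|^2\le\eta p$. We derive a contradiction. Put $\hA=X^T\hV^{-1}X$. Then $\|\hA-A\|\le C/\sqrt p$ and $0\le P_j\le\hA_{jj}\le C$. By (d),
\begin{equation}\label{eq:Q}
\|Q-(g-A\delta)\|\le C,\qquad\text{and hence}\qquad\|Q-g\|=o(1)\sqrt p .
\end{equation}

\emph{Step 1: $t$ is small.} By \eqref{eq:loc2}, $\omega(r_j)\ge-C\gamma_j$. So either $r_j\ge1/2$ or $\gamma_j\ge c$. For $j\notin S_0$ we have $\delta_j=\gamma_jQ_j$. Therefore (a) and \eqref{eq:Q} give
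$$\eta p\ge\min(t/2,c)^2\,\|Q_{S_0^c}\|^2\ge c\min(t/2,c)^2p .$$
Thus $t\le C\sqrt\eta$. If $r_j<1$, then $\omega(r_j)\ge-Ct$. Since $a>0$, it follows that $r_j\ge1-Ct\ge1-\vartheta$ for all $j$.

\emph{Step 2: the large scales.} Let $S=\{j:r_j>1+\vartheta\}$ and $T=S\cup S_0$. Each $j\in S$ contributes at least $c_\vartheta=\vartheta\,\omega(1+\vartheta)/(1+\vartheta)$ to $\Psi$. By \eqref{eq:bal}, $c_\vartheta|S|\le\kappa+Ctp$, so $|S|=o(1)p$.

For $j\notin S$ we have $\mu_j^2\le v_j=\gamma_j\{1+\omega(r_j)\}\le Ct$. Since $p/s\ge1/\eta$, each $j\in S_0\setminus S$ has $\delta_j^2\ge p/(4s)$. There are at most $4\eta s$ such indices. Consequently
\begin{equation}\label{eq:S}
|S|\ge s/2,\qquad|T|\le3|S| .
\end{equation}

\emph{Step 3: a lower bound for $\Psi$.} For $j\notin S$, the $j$th term of $\Psi$ is, by \eqref{eq:loc2},
$$t^2(Q_j^2-P_j)^2\,\frac{r_j(r_j-1)}{\omega(r_j)}=\{1/a+o(1)\}\,t^2(Q_j^2-P_j)^2 .$$
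For $j\in S$ it is at least $c_\vartheta\ge c_\vartheta/2+t^2B/a$. Hence
$$\Psi\ge\tfrac12c_\vartheta|S|+\{1/a-o(1)\}\,t^2\sum_j\phi(Q_j,P_j).$$
The function $\phi$ is Lipschitz on $\mathbb R\times[0,C]$. By \eqref{eq:Q}, $\sum_j|Q_j-g_j|\le C\sqrt\eta\,p+C\sqrt p$. The Woodbury identity gives
$$\sum_j(\hA_{jj}-P_j)=\tr(\hA\Sigma\hA)\le CD\le C(tp+|S|).$$
So $\sum_j|P_j-A_{jj}|\le C(tp+|S|+\sqrt p)$. Both sums are $o(1)p$, even after multiplication by the Lipschitz constant, because $\eta$ and $s_0$ are chosen after $B$. By (c),
\begin{equation}\label{eq:Psi}
\Psi\ge\tfrac12c_\vartheta|S|+t^2\Big\{\frac2a\sum_jA_{jj}^2-o(1)p\Big\}.
\end{equation}

\emph{Step 4: an upper bound for $\sum_jP_j$.} By Step 1, $\Gamma\succeq t'I$ with $t'=t(1-Ct)$. Using $x/(1+t'x)\le x-t'x^2+t'^2x^3$,
\begin{equation}\label{eq:P}
\sum_jP_j\le\tr\{\hA(I+t'\hA)^{-1}\}\le\tr A-t\|A\|_F^2+C\sqrt p+Ct^2p .
\end{equation}

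\emph{Step 5: a lower bound for $\|Q\|^2$.} By \eqref{eq:Q},
$$\|Q\|^2\ge\|g\|^2-2g^TA\delta+\|A\delta\|^2-C\sqrt p .$$
Write $\delta=tQ+w_T+w_{T^c}$, where $w=\delta-tQ$. We bound the three contributions to $g^TA\delta$.
\begin{itemize}
\item By (a) and \eqref{eq:Q}, $tg^TAQ=t\|A\|_F^2+o(1)tp$.
\item Outside $T$ we have $w_j=t(r_j-1)Q_j$. So $\|w_{T^c}\|\le C\vartheta t\sqrt p$ and $g^TAw_{T^c}=o(1)tp$.
\item We have $\|Aw_T\|\le\|A\delta\|+Ct\sqrt p$, and so
$$2g^TAw_T\le2\|\Pi_Tg\|\,\|Aw_T\|\le\|A\delta\|^2+2\|\Pi_Tg\|^2+Ct^2p .$$
\end{itemize}
The terms $\|A\delta\|^2$ cancel. With (a) and (b),
\begin{equation}\label{eq:Q2}
\|Q\|^2\ge\tr A-2t\|A\|_F^2-o(1)tp-C\sqrt p-C|T|\log(ep/|T|).
\end{equation}

\emph{Step 6: the contradiction.} Insert \eqref{eq:Psi}, \eqref{eq:P} and \eqref{eq:Q2} in \eqref{eq:bal}, and use \eqref{eq:corr}:
$$\kappa\ge\tfrac12c_\vartheta|S|+\frac{t^2p}{2\kappa}-Ct\sqrt p-Ct|T|\log(ep/|T|).$$
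For $0<x\le1$ we have $tx\log(e/x)\le Ctx^{3/4}\le C\sqrt t\,(t^2+x)$. Take $x=|T|/p$ and use \eqref{eq:S}. The last term is then at most $C\sqrt t\,(t^2p+|S|)$. For small $\eta$ we obtain
$$\kappa\ge\tfrac14c_\vartheta|S|+\frac{t^2p}{4\kappa}-Ct\sqrt p\ge\tfrac18c_\vartheta s-C .$$
This is false for $s\ge s_0$. \qed

\section{Bounds on the Objective}

The Gaussian marginal likelihood equals
$\ell(\mu,V)-\frac12\tr(V^{-1}X\Sigma X^T)-\KL\{\N(\mu,\Sigma)\,\|\,\N(0,\Gamma)\}$.
Therefore, for every state,
\begin{equation}\label{eq:up}
\log\N(y;0,V+X\Gamma X^T)\le\ell(\mu,V)-\tfrac12\tr(V^{-1}X\Sigma X^T)-\tfrac12\sum_j\mu_j^2/\gamma_j .
\end{equation}

\begin{lemma}\label{lem:trial}
Suppose that $\omega\le1$, $\max_j\|x_j\|^2\le\kappa$ and $t\le1$. For $b\in\mathbb R^p$, put $\gamma_j=t+b_j^2$. Then
$$\log\N(y;0,I+X\Gamma X^T)-\sum_j\psi(\gamma_j/t)\ge\log\N(y-Xb;0,I+tK)-\sum_j\log(1+b_j^2)-|b|_0\Big\{\frac12\log\frac1t+C\Big\}.$$
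\end{lemma}

\begin{proof}
Let $\Omega_0=I+tK$ and $\Omega=I+X\Gamma X^T$. The form $y^T\Omega^{-1}y$ is the minimum of
$$(y-Xw)^T\Omega_0^{-1}(y-Xw)+\sum_{j:b_j\ne0}w_j^2/b_j^2$$
over $w$ supported on the support of $b$. Take $w=b$. By Hadamard's inequality, $\log\det\Omega\le\log\det\Omega_0+\sum_j\log(1+\kappa b_j^2)$. Finally, $\omega\le1$ gives $\psi(\gamma_j/t)\le\frac12\log(1+b_j^2/t)$. This vanishes if $b_j=0$, and is at most $\frac12\log(1+b_j^2)+\frac12\log(1/t)$ otherwise.
\end{proof}

The next proof uses fractional moments of a likelihood ratio, a device familiar from Barron \& Cover (1991).

\begin{lemma}\label{lem:unif}
With probability tending to one as $n\to\infty$, the following hold for all $V\in\cV_\kappa$ and all $w\in\mathbb R^p$.
\begin{itemize}
\item[(i)] $\ell(\beta_0+w,V)-\ell_0\le C\log n+C(\operatorname{rank}X+\log n)^{1/2}\|Xw\|$.
\item[(ii)] Suppose that $\max_j\|x_j\|^2\le\kappa$. For all sets $S$ and integers $k\ge1$, with $T=S\cup S_0$,
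\begin{align*}
\ell(\beta_0+w,V)-\ell_0-\frac p{2k}\|w_{T^c}\|^2\le{}&-c\big(\|Xw\|^2+\|V-I\|_F^2\big)+\tfrac54|S|\log(ep/|S|)\\
&+C(|S|+s+k+\log n).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Take a $1/n$-net $\mathcal N$ of $\cV_\kappa$ in operator norm, with $\log|\mathcal N|\le C\log n$. Work on the event $\|\xi\|^2\le2n$. Moving $V$ to its net point changes $\ell(\beta_0+w,V)$ by at most $C+C\|Xw\|^2/n$, and changes $\|V-I\|_F$ by at most $1$. The bounds below retain a term $-c\|Xw\|^2$, which absorbs this error. It therefore suffices to treat $V\in\mathcal N$. We use
\begin{equation}\label{eq:split}
\ell(\beta_0+w,V)-\ell(\beta_0,V)=\xi^TV^{-1}Xw-\tfrac12\|V^{-1/2}Xw\|^2 .
\end{equation}

(i) A likelihood ratio has mean one. So $\ell(\beta_0,V)-\ell_0\le\log(n|\mathcal N|)$ on $\mathcal N$, except with probability $1/n$. Let $\Pi$ project onto the range of $X$. Gaussian concentration and a union bound give $\|\Pi V^{-1}\xi\|\le C(\operatorname{rank}X+\log n)^{1/2}$ on $\mathcal N$, with probability tending to one. Now apply \eqref{eq:split}.

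(ii) Fix $V$, $S$ and $k$. Put $\xi'=V^{-1/2}\xi$, $X'=V^{-1/2}X$ and $\alpha=4/5$. Choose $\lambda<1$, depending only on $\kappa$, such that
$$\varrho:=\frac\alpha{\lambda\{\alpha+(1-\alpha)/\kappa\}}<1 .$$
Let $\Pi$ project onto the span of the columns $x_j'$, $j\in T$. Put $W=(\lambda k/p)\sum_{j\notin T}(I-\Pi)x_j'x_j'^T(I-\Pi)$. Maximizing first over $w_T$ and then over $w_{T^c}$ gives
$$\sup_w\Big\{\xi'^TX'w-\frac\lambda2\|X'w\|^2-\frac p{2k}\|w_{T^c}\|^2\Big\}=\frac{\xi'^TM\xi'}{2\lambda},\qquad M=\Pi+W(I+W)^{-1}.$$
Here $0\preceq M\preceq I$ and $\tr M\le|T|+\kappa^2k$. By \eqref{eq:split}, the left side of (ii) is at most $Y-\frac12(1-\lambda)\|X'w\|^2$, where
$$Y=\ell(\beta_0,V)-\ell_0+\xi'^TM\xi'/(2\lambda).$$

To compute $Ee^{\alpha Y}$, integrate against $\N(\xi;0,I)^{1-\alpha}\N(\xi;0,V)^\alpha$. If $z_i$ are the eigenvalues of $V$, this measure has total mass
$$\prod_i\Big\{\frac{z_i^{1-\alpha}}{(1-\alpha)z_i+\alpha}\Big\}^{1/2}\le\exp(-c\|V-I\|_F^2),$$
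by strong concavity of the logarithm on $[1/\kappa,\kappa]$. After normalization, it makes $\xi'$ centered Gaussian with covariance $\{(1-\alpha)V+\alpha I\}^{-1}\preceq(\varrho\lambda/\alpha)I$. Since $-\log(1-\varrho x)\le-x\log(1-\varrho)$ on $[0,1]$,
$$Ee^{\alpha Y}\le\exp(-c\|V-I\|_F^2)\,(1-\varrho)^{-\tr(M)/2}.$$
Apply Markov's inequality at level
$$\exp\{-|S|\log(ep/|S|)-|S|-k-\log(n|\mathcal N|)\}.$$
These levels sum to $O(1/n)$ over $S$, $k$ and $V\in\mathcal N$. Dividing the resulting bound on $\alpha Y$ by $\alpha$ proves (ii).
\end{proof}

\section{Proof of Result \ref{res:opt}}

We construct a state whose objective exceeds $\ell_0$ by a multiple of $m$. We then show that only a state with large error can do so.

Let $k=\lfloor c_0m/\log(ep/m)\rfloor$ and $M=\lfloor|J|/k\rfloor$, where $c_0$ is a small constant. Then $k\to\infty$ and $M\ge p/(2\kappa k)$. By reducing $c_0$ we can make $M$ exceed any given constant, and also exceed $ep/m$. In particular $k\log M\ge c_0m/2$.

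\emph{Step 1: a sparse vector that fits the noise.} Choose $k$ disjoint blocks of $M$ indices in $J$. Put $\tilde x_j=x_j/\|x_j\|$. Let $f(\xi)$ be the sum, over the blocks, of the largest $\tilde x_j^T\xi$ in each block.

By (D), $\|\tilde x_i-\tilde x_j\|^2=4-\|\tilde x_i+\tilde x_j\|^2\ge1.8$ for distinct $i,j\in J$. The Sudakov-Fernique inequality (e.g. Vershynin, 2018) then bounds each block's expected maximum below by $\sqrt{0.9}$ times that of $M$ independent standard normals. For large $M$ this gives $Ef\ge k\sqrt{1.79\log M}$. By (D) again, $f$ is $\sqrt{1.1k}$-Lipschitz. So $f\ge k\sqrt{1.78\log M}$ with probability tending to one.

Let $w_j=\sqrt{1.78\log M}/(1.1\|x_j\|)$ at the $k$ maximizing indices, and let $w_j=0$ elsewhere. Then
\begin{equation}\label{eq:gain}
\|Xw\|^2\le2k\log M,\qquad\xi^TXw-\tfrac12\|Xw\|^2\ge\frac{1.78}{2.2}\,k\log M\ge0.8\,k\log M .
\end{equation}

\emph{Step 2: the cost of the global scale.} Take $t=\sqrt{km}/\tr A$. Then
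$$t^2\|K\|_F^2\le k,\qquad k/(\kappa p)\le t\le\kappa\sqrt{c_0}.$$
So (H) applies, and $1/t\le CM$. Put $W=tK(I+tK)^{-1}$. We have $\|W\|_F^2\le k$ and $\log\det(I+tK)-\tr W\le k/2$. By Chebyshev's inequality, with probability tending to one, $\xi^TW\xi\ge\tr W-k$ and $\|W\xi\|^2\le2k$. Therefore, with $z=\xi-Xw$,
\begin{align*}
\log\N(z;0,I+tK)-\log\N(z;0,I)&=\tfrac12z^TWz-\tfrac12\log\det(I+tK)\\
&\ge-k-\|W\xi\|\,\|Xw\|\ \ge\ -k-2k\sqrt{\log M}.
\end{align*}

\emph{Step 3: the trial state.} Apply Lemma \ref{lem:trial} with $b=\beta_0+w$. We have $1+b_j^2\le2(1+\beta_{0j}^2)(1+w_j^2)$ and $w_j^2\le C\log M$. The assumption $\fc_1(\beta_0)=o(m)$ forces $s\le k$ eventually. So $s\log(1/t)\le s\log(\kappa p/s)=o(m)$. Combining these facts with \eqref{eq:gain}, Step 2 and (H) gives
$$\cL(\gamma,t,I)-\ell_0\ge k\big\{0.8\log M-\tfrac12\log M-2\sqrt{\log M}-\log\log M-C\big\}-o(m).$$
Fix $c_0$ so small that the expression in braces is at least $0.2\log M$. The right side is then at least $c_0m/20$ for large $n$.

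\emph{Step 4: conclusion.} Take $c\le c_0/40$, and consider any state as in the statement. By \eqref{eq:up}, the bounds $\psi,h\ge0$ and Lemma \ref{lem:unif}(i),
$$c_0m/40\le\ell(\mu,\hV)-\ell_0\le C\log n+C\sqrt m\,\|X\delta\| .$$
Here we used $\operatorname{rank}X\le\kappa m$ and $\log n=o(m)$. Hence $\|X\delta\|^2\ge cm\ge c\min(n,p)/\kappa$. \qed

\section{Proofs of Results \ref{res:fix} and \ref{res:savs}}

Work on the event of Lemma \ref{lem:unif}.

\emph{Step 1: an upper bound on $\cL^*$.} Take a state with $\hV\in\cV_\kappa$. Write $S=\widehat S$, $T=S\cup S_0$, $z=t^{1/4}$ and $k=\lceil2pz\rceil$. Outside $T$ we have $\delta_j=\mu_j$ and $\gamma_j\le z$. Therefore
$$\tfrac14\sum_j\mu_j^2/\gamma_j\ge\frac p{2k}\|\delta_{T^c}\|^2 .$$
By \eqref{eq:up} and Lemma \ref{lem:unif}(ii), there is a constant $C_0$, not depending on $\Lambda$, such that
$$\cL^*-\ell_0\le-cR-\tfrac14\sum_j\frac{\mu_j^2}{\gamma_j}+\tfrac54|S|\log\frac{ep}{|S|}+C_0(|S|+s+pz+\log n)-\sum_j\psi(r_j)-\Lambda pz .$$
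We have $\psi(r)\ge\frac12\log r-\log2$, and $r_j>z^{-3}$ on $S$. Minimizing over $z>0$ gives
$$\sum_{j\in S}\psi(r_j)+\tfrac12\Lambda pz\ge\tfrac32|S|\log\frac1z+\tfrac12\Lambda pz-|S|\log2\ge\tfrac32|S|\log\frac{ep}{|S|}+|S|\Big(\tfrac32\log\frac\Lambda3-\log2\Big).$$
Choose $\Lambda_0\ge4C_0$ such that the last bracket is at least $C_0$ for $\Lambda\ge\Lambda_0$. Then
\begin{equation}\label{eq:cert}
cR+\tfrac14\sum_j\frac{\mu_j^2}{\gamma_j}+\tfrac14|S|\log\frac{ep}{|S|}+\sum_{j\notin S}\psi(r_j)+\tfrac14\Lambda pz\le\ell_0-\cL^*+C_0(s+\log n).
\end{equation}

\emph{Step 2: a lower bound at the pilot state.} For every vector $e$,
$$\log\N(e;0,I+tK)\ge\log\N(e;0,I)-\tfrac12t\tr K .$$
At $t=t(b)$ we have $t\tr K\le\kappa\bar s$ and $\Lambda pt^{1/4}=\bar s$. Lemma \ref{lem:trial} therefore gives
$$\cL^*(\gamma(b),t(b),I)\ge\ell(b,I)-C\fc_\Lambda(b)-\kappa\log n .$$
Put $w=\beta_0-b$. Expanding the squares shows that
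$$\ell_0-\ell(b,I)=\{\ell(\beta_0+w,I)-\ell_0\}+\|Xw\|^2 .$$
Apply Lemma \ref{lem:unif}(ii) with $k=1$ and with $S$ equal to the support of $b$. This gives $\ell_0-\ell(b,I)\le C\fr$. The right side of \eqref{eq:cert} is thus at most $C\fr$, which proves Result \ref{res:fix}.

\emph{Step 3: estimation and selection.} By \eqref{eq:cert}, $z\le C\fr/p$, and at most $C\fr$ indices outside $S$ have $r_j>2$. Since $\fr^2\le p$,
$$\sum_{j\notin S}\gamma_j\le2pz^4+C\fr z\le C .$$
The Cauchy-Schwarz inequality and \eqref{eq:cert} now give
$$\Big(\sum_{j\notin T}|\mu_j|\Big)^2\le\sum_{j\notin S}\gamma_j\cdot\sum_j\frac{\mu_j^2}{\gamma_j}\le C\fr .$$
Hence $\|\delta_{T^c}\|^2+\|X\delta_{T^c}\|^2\le C\fr$. Also $|T|\log(ep/|T|)\le C\fr$, so the eigenvalue condition applies to $\delta_T$:
$$\|\delta_T\|^2\le\kappa\big(\|X\delta\|+\|X\delta_{T^c}\|\big)^2\le C\fr .$$
This proves $\|\mu-\beta_0\|^2\le C\fr$.

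In the original units, with columns of squared norm $n$, SAVS retains a coefficient exactly when its estimate exceeds $n^{-1/3}$ in absolute value. In our units the rule is $|\mu_j|>n^{1/6}$. As $\max_j|\delta_j|=o(n^{1/6})$, it retains exactly $S_0$. This proves Result \ref{res:savs}. \qed

\end{document}
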